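# A finite-dimensional proof of Swoboda's isomorphism between Yang–Mills and heat flow Morse homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swoboda proved that a count of hybrid trajectories identifies the Yang–Mills Morse homology of the two-sphere with the heat flow homology of the based loop group. We prove this for the same chain map, without Fredholm theory, parabolic estimates on half-cylinders, or a gluing theorem. The moduli spaces are zero sets of maps between finite-dimensional spaces. Their compactness and the chain map identity follow from three elementary inequalities and the Brouwer degree.

## 1. Introduction

Let $G$ be a compact Lie group with a bi-invariant metric, and let $P$ be a principal $G$-bundle over the unit sphere. Consider
$$YM(A)=\tfrac12\int_{S^2}|F_A|^2,\qquad E(\gamma)=\tfrac12\int_0^{2\pi}|\dot\gamma|^2\,dt$$
on connections modulo based gauge transformations and on based loops in $G$.

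**Known results.** Atiyah and Bott [AB] observed that holonomy matches the critical points of the two functionals. Friedrich and Habermann [FH] compared the indices, and Gravesen [G] the energies. The perturbed $L^2$ gradient flows define Morse complexes over $\mathbb Z_2$ (Swoboda [S1], Weber [W]). These use Frauenfelder's cascades [F] and a Morse function $h$ on the critical set.

Answering a question of Atiyah, Swoboda [S, Theorem 1.1] showed that a map $\Theta$ counting hybrid trajectories induces an isomorphism of the two homologies. I know of no other proof. His proof treats these trajectories as a coupled parabolic boundary value problem. It needs weighted Sobolev spaces, a priori estimates, a Fredholm theorem with an index formula, and a compactness theorem. The gluing behind the chain map identity is left to standard arguments.

**What is new.** We replace that machinery by finite-dimensional arguments and prove the following.

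**Theorem.** *Let $a$ be a regular value of $YM$, let $b=2a$, and let $h$ be a Morse–Smale function on the critical set below level $a$. There is $\delta>0$ with the following properties.*

1. *For every admissible perturbation $V=(V^-,V^+)$ with $\|V\|<\delta$ whose cascades are regular,*
$$\Theta: CM^a_*(\mathcal A(P)/\mathcal G_0(P),V^-,h)\longrightarrow CM^b_*(\Lambda G/G,V^+,h)$$
*is well defined and is an isomorphism of chain complexes.*
2. *For $V$ in a residual subset of the $\delta$-ball of the perturbation space of §6, all cascades are regular as soon as the Yang–Mills cascades are.*

The proviso in (2) is the condition under which the source complex is defined. It holds for generic data [S1, Lemma 8.3], and we take it as given, as does [S]. Thus $\Theta$ induces an isomorphism of Morse homologies for generic $V$.

Two comments compare this with the statement in [S].

*The level.* In [S] one finds $b=4a/\pi$. This comes from taking $\int_0^\pi\sin r\,dr$ to be $\pi$ in the energy identity, and it must be corrected. For $G=U(1)$ in degree one, the only critical values are $YM=\pi/2$ and $E=\pi$, so the printed statement fails at $a=2$.

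*The perturbations.* Part (1) covers every perturbation for which [S] defines $\Theta$, and it removes the sign conditions of [S, Theorem A.5]. In part (2) we allow bump functions at all noncritical points. In [S] they are centred at irreducible connections and avoid neighbourhoods of the critical sets fixed in advance. I do not claim residuality in that smaller space. Its elements have no effect on a hybrid trajectory whose Yang–Mills half is reducible and whose loop half stays in the fixed neighbourhood, a case that [S] does not discuss.

**Credit.** Hybrid trajectories and the triangularity argument are due to Abbondandolo and Schwarz [AS] and are used in [S]. Reading $\Theta$ as an intersection number follows the usual functoriality of Morse homology [AZ]. For dynamical approaches to the heat flow and to cascades, see [W2] and [BH]. The coordinates in §3 are Fenichel's. The use of degree in Lemma 5 is in the spirit of the Conley–Easton method of windows. No result of [S] is used.

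## 2. Holonomy

We may assume that $G$ is connected, since $P$ reduces to the identity component. Let $X^-$ be the Hilbert manifold of $H^4$ connections modulo $H^5$ gauge transformations based at the north pole. Let $X^+$ be the component of $H^2(S^1,G)/G\cong\Omega G$ determined by $P$.

Fix frames at the poles, and let $g(t)\in G$ be parallel transport along the meridian of longitude $t$. The holonomy map
$$\Phi:X^-\to X^+,\qquad \Phi(A)=g(0)^{-1}g,$$
is smooth because $H^4\subset C^2$. Let $C^-$ and $C^+$ be the critical sets of $YM$ below $a$ and of $E$ below $2a$.

**Lemma 1** ([AB], [FH], [G])**.** *We have $E\circ\Phi\le 2\,YM$. The map $\Phi$ restricts to a diffeomorphism $C^-\to C^+$, on which equality holds and the Morse index is preserved.*

*Proof.* Use polar coordinates $(r,t)$, and trivialize $P$ off the south pole by parallel transport along meridians. Then $A=k(r,t)\,dt$ with $k(0,t)=0$ and $k(\pi,t)=\gamma^{-1}\dot\gamma$, where $\gamma=\Phi(A)$. With $\phi=*F_A=\partial_rk/\sin r$, this gives
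$$\gamma^{-1}\dot\gamma=\int_0^\pi\phi\,\sin r\,dr,\qquad\text{hence}\qquad |\dot\gamma|^2\le2\int_0^\pi|\phi|^2\sin r\,dr .$$
Integrating in $t$ proves the inequality.

The Yang–Mills equation $d_A\phi=0$ says that $\phi$ is a constant $\xi/2$. Then $k=\frac12(1-\cos r)\xi$ and $\gamma(t)=\exp t\xi$, and equality holds. Conversely, this formula defines a Yang–Mills connection for every closed geodesic $\exp t\xi$ in $X^+$. So $\Phi:C^-\to C^+$ is an equivariant bijection between finite unions of $G$-orbits, hence a diffeomorphism.

By the classical index formulas [AB], [B], both indices equal $\sum 2(n-1)$. The sum runs over the positive eigenvalues $n$ of $i\operatorname{ad}\xi$, with multiplicity; see also [FH, Theorem 2.2]. ∎

From now on we identify $C^-=C^+=C$.

## 3. The two flows

Admissible perturbations $V=(V^-,V^+)$ form a Banach space of pairs of functions, invariant under gauge transformations and left translations respectively. The space may be that of [S] or that of §6. We use that $|V^\pm|\le\|V\|$ and that $V^\pm$ vanishes to second order on $C$.

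Put $f^-=YM+V^-$ and $f^+=E+V^+$. For small $V$, the following standard facts hold on each of $\{f^-<a\}$ and $\{f^+<2a\}$.

* **(F1)** The negative $L^2$ gradient equation of $f$ defines a continuous semiflow $\varphi_s$. For $s>0$ the point $\varphi_s(u)$ is a smooth connection or loop, and it depends smoothly on $(s,u,V)$.
* **(F2)** Every trajectory converges to a point of $C$ as $s\to\infty$. Along a nonconstant trajectory, $df/ds<0$.
* **(F3)** At $z\in C$ there is an invariant splitting $T_zX=E^s\oplus T_zC\oplus E^u$ with $\dim E^u<\infty$. The linearized flow contracts $E^s$ and expands $E^u$ exponentially. The Hessian is positive on $E^s$ and negative on $E^u$.

Both equations are semilinear parabolic, the Yang–Mills equation after DeTurck's gauge fixing. Local existence and smooth dependence therefore come from [H, Chapter 3]. For global existence, convergence and backward uniqueness, see [R], [S1] and [W]. Fact (F3) is the Morse–Bott property [AB], [B]: transverse to $C$, the linearized flow is generated by minus the Hessian.

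Each of these facts concerns a single flow, and none involves $\Phi$. They also hold for the flow $\psi$ of $-\nabla h$ on $C$, whose critical set is finite. The rest of this section applies to all three flows.

Fix a critical point $z$ and a chart around it, and parametrize the nearby critical points by $c\mapsto z(c)$ with $z(0)=z$. By the stable manifold theorem ([Ro], [We]; for parabolic equations see [PSW]), the local strong stable and unstable manifolds of $z(c)$ are graphs $w^s(x,c)$ and $w^u(c,y)$ over $x\in E^s$ and $y\in E^u$. They depend smoothly on $c$ and $V$, and $w^s(0,c)=w^u(c,0)=z(c)$. We use the local diffeomorphism
$$(x,c,y)\mapsto w^s(x,c)+w^u(c,y)-z(c)$$
as coordinates. The flow preserves $\{y=0\}$ and $\{x=0\}$, and it keeps $c$ constant on both.

Choose $s_0$ so that $D\varphi_s(z)$ contracts $E^s$ and expands $E^u$ by a factor of at least $3$ for $s\in[s_0,2s_0]$. On a small *box* $B=\{|x|,|c|,|y|\le r\}$, the point $(x',c',y')=\varphi_s(x,c,y)$ then satisfies
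$$|x'|\le\tfrac12|x|,\qquad |y'|\ge2|y|,\qquad |c'-c|\le K|x||y|. \tag{1}$$
This is Taylor's formula: $x'$ vanishes on $\{x=0\}$, $y'$ vanishes on $\{y=0\}$, and $c'-c$ vanishes on both. The constants are uniform for small $V$.

**Lemma 2.** *Let $u=(x,c,y):[0,T]\to B$ be a trajectory with $T\ge s_0$, and put $N=\lfloor T/s_0\rfloor$. Then*
$$|x(T)|\le2^{-N}|x(0)|,\qquad |y(0)|\le2^{-N}|y(T)|,\qquad |c(T)-c(0)|\le KN2^{-N}r^2. \tag{2}$$
*Moreover, $\sup_s|u(s)|\to0$ as $|u(0)|+|y(T)|\to0$, uniformly in $T$.*

*Proof.* Sample $u$ at the times $nT/N$. By (1), $|x_n|\le2^{-n}|x(0)|$ and $|y_n|\le2^{n-N}|y(T)|$. So each step changes $c$ by at most $K2^{-N}|x(0)||y(T)|$. This proves (2), and it proves the last assertion at the sample times. Continuity of the flow at $z$ handles the times in between. ∎

In particular, a trajectory that stays in $B$ for all large positive times has $y=0$ there. One that stays in $B$ for all large negative times has $x=0$ there. In either case its limit is $(0,c,0)$.

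## 4. Cascades

A *Yang–Mills line* or *heat line* is a nonconstant complete trajectory of $\varphi^-$ or $\varphi^+$ with both limits in $C$, taken modulo time shift. A *hybrid line* is a pair of trajectories
$$u^-:(-\infty,0]\to X^-,\qquad u^+:[0,\infty)\to X^+,\qquad u^+(0)=\Phi(u^-(0)),$$
with both limits in $C$. A hybrid line may be constant.

For a critical point $p$ of $h$, let $|p|$ be the sum of its indices for $h$ and for $YM$. By Lemma 1 we could equally use $E$. A *cascade* from $p$ to $q$ is a sequence of lines $\ell_1,\dots,\ell_n$ and times $\tau_i\ge0$ such that
$$\ell_1(-\infty)\in W^u_h(p),\qquad \ell_{i+1}(-\infty)=\psi_{\tau_i}(\ell_i(\infty)),\qquad \ell_n(\infty)\in W^s_h(q).$$

A cascade is *pure* if its lines are all Yang–Mills lines or all heat lines. A nonconstant trajectory of $\psi$ from $p$ to $q$ also counts as a pure cascade. A cascade is *hybrid* if it consists of zero or more Yang–Mills lines, one hybrid line, and zero or more heat lines, in this order.

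Both complexes are generated by the critical points of $h$. The differentials $\partial^\mp$ count pure cascades with $|p|-|q|=1$, and $\Theta$ counts hybrid cascades with $|p|=|q|$, all modulo 2. These are the definitions of [S].

**Shooting equations.** Fix a cascade. On each line mark an *early* and a *late* point, so that the line stays in a box before the first and after the second. Nearby cascades with the same vanishing times $\tau_i$ solve a finite system. Its unknowns are:

* a point of $W^u_h(p)$;
* the $y$-coordinate of each early point;
* the positive times $\tau_i$.

These determine everything in succession. The starting point $c$ of a line and the unknown $y$ give its early point $(0,c,y)$. Flowing for a fixed time, and applying $\Phi$ on the way if the line is hybrid, gives its late point. The $c$-coordinate of the late point, moved by $\psi_{\tau_i}$, is the next starting point. The equations are:

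* $f$ has a prescribed value at the early point of each non-hybrid line, which removes the time shift;
* $y=0$ at each late point;
* the last $c$ lies in $W^s_h(q)$.

For a trajectory of $\psi$, we likewise take a point of $W^u_h(p)$ and require it to lie in $W^s_h(q)$ and on a given level of $h$.

The cascade is *regular* if this system has surjective differential. If $j$ of the times $\tau_i$ vanish, the number of unknowns minus the number of equations is
$$|p|-|q|-j\quad\text{(hybrid)},\qquad\qquad |p|-|q|-1-j\quad\text{(pure)}. \tag{3}$$
The kernel of the differential is the space of infinitesimal deformations of the cascade. So regularity has its usual meaning, that this space has the expected dimension, and it does not depend on the marked points.

## 5. Proof of part (1)

### Triangularity

**Lemma 3.** *Let $V$ be small and $z\in C$.*

*(i) The differential $d\Phi$ maps $E^u\subset T_zX^-$ isomorphically onto a complement of $E^s\oplus T_zC$ in $T_zX^+$.*

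*(ii) If $u:(-\infty,0]\to X^-$ is a nonconstant trajectory starting from $z$, then $f^+(\Phi(u(0)))<E(z)$.*

*Proof.* By Lemma 1, $2YM-E\circ\Phi$ has a minimum at $z$, and $z$ is critical for both functionals. Hence, for $0\ne v\in E^u$,
$$\operatorname{Hess}E\,(d\Phi\,v,d\Phi\,v)\le2\operatorname{Hess}YM\,(v,v)<0 .$$
Since $\operatorname{Hess}E\ge0$ on $E^s\oplus T_zC$ and the indices agree, (i) follows.

Cover $C$ by finitely many boxes. The same inequality shows that $f^+\circ\Phi$ and $f^-$ have nondegenerate maxima at $z$ on the unstable disc of $z$. So there are $r_1,\varepsilon>0$, independent of $z$ and of small $V$, such that on this disc
$$f^+\circ\Phi<E(z)\ \text{ for }0<|y|\le r_1,\qquad f^-\le YM(z)-\varepsilon\ \text{ for }|y|=r_1 .$$
If $u$ has not reached $|y|=r_1$, the first inequality proves (ii). Otherwise
$$f^+(\Phi(u(0)))\le2f^-(u(0))+3\|V\|\le E(z)-2\varepsilon+3\|V\|<E(z)$$
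for small $V$. ∎

Thus a hybrid cascade containing a nonconstant line ends on a strictly lower critical level. Every other hybrid cascade is one constant line at a point of $W^u_h(p)\cap W^s_h(q)$. If $|p|=|q|$, the Morse–Smale condition forces this point to be $p=q$.

So, once the counts are known to be finite, $\Theta-\mathrm{id}$ strictly lowers the critical level. It is therefore nilpotent, and **$\Theta$ is invertible**.

### Limits

A sequence of trajectories *converges to a broken trajectory* if suitable time shifts converge locally uniformly to the pieces, and the remaining parts shrink to the limit points of the pieces. Complete pieces are nonconstant. Half-infinite pieces may be constant.

**Lemma 4.** *Every sequence of cascades from $p$ to $q$ has a subsequence converging to a chain of cascades $p\to p_1\to\dots\to p_k\to q$. If the cascades are hybrid, exactly one link of the chain is hybrid.*

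*Proof.* By Lemma 3, a cascade consists of boundedly many trajectories of $\varphi^\pm$ and $\psi$, joined at their ends. We work along the cascade from $p$. It suffices to show that trajectories $u_\nu$ of one flow with convergent starting points subconverge, together with their end points, to a broken trajectory. A break in a line is then recorded as a time $\tau_i=0$. A break in a trajectory of $\psi$ starts a new link.

If $u_\nu$ starts at time $-\infty$, it begins in a small unstable disc. It either ends in that disc or reaches its boundary. These points subconverge because the discs are finite-dimensional. So we may assume that $u_\nu$ is defined on $[0,T_\nu]$, with $T_\nu\le\infty$, and that $u_\nu(0)$ converges. If $T_\nu$ is bounded, continuity finishes the proof.

Otherwise assume $T_\nu\to\infty$. Let $u$ be the trajectory of $\lim u_\nu(0)$, let $z=u(\infty)$, and let $B$ be a box at $z$. Choose $s_\nu\to\infty$ so slowly that $T_\nu-s_\nu\to\infty$ and the uniform distance between $u_\nu$ and $u$ on $[0,s_\nu]$ tends to zero.

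Follow $u_\nu$ from $s_\nu$ until the first time $s'_\nu$ at which it ends or reaches $\partial B$. If there is no such time, its tail shrinks to $z$ by Lemma 2, and we are done. Otherwise $s'_\nu-s_\nu\to\infty$. By (2), for each fixed $s\ge0$ the $x$- and $c$-coordinates of $u_\nu(s'_\nu-s)$ tend to zero. The $y$-coordinate lies in a finite-dimensional ball. Hence a subsequence of $u_\nu(s'_\nu+\cdot)$ converges to a backward trajectory starting from $z$. By Lemma 2, the part in between shrinks to $z$.

If $u_\nu$ ends at $s_\nu'$, we are done. Otherwise the new piece is nonconstant, and we repeat the argument from $s'_\nu$. The next critical level is lower, so the process stops. ∎

Now assume that all cascades are regular. By (3), a hybrid chain with $k+1$ links and $j$ vanishing times can exist only if
$$k+j\le|p|-|q|. \tag{4}$$
For a pure chain the bound is smaller by one. Every degeneration in Lemma 4 increases $k+j$. So the zero-dimensional spaces of cascades are compact, hence finite, and **$\Theta$ is well defined**.

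### Long passages through a box

The next lemma replaces gluing. Given a box $B$, use Lemma 2 to choose $\eta>0$ such that every trajectory in $B$ with $|u(0)|+|y(T)|<\eta$ lies in $\frac12B$.

Let $\sigma=(\sigma_x,\sigma_c,\sigma_y)$ be a smooth map from an open subset of $\mathbb R^n$ to $B$. Let $R$ be a smooth map from an open subset of $\mathbb R^n\times B$ to $\mathbb R^n$. Write $\varphi_T\sigma(m)=(x_T,c_T,y_T)(m)$.

**Lemma 5.** *Let $(m_0,v_0)$, with $|\sigma(m_0)|+|v_0|<\eta$, be a nondegenerate solution of*
$$\sigma_y(m)=0,\qquad R\big(m,(0,\sigma_c(m),v)\big)=0. \tag{5}$$
*Let $D$ be a small closed ball around it. For large $T$, the solutions $m$ of*
$$R\big(m,\varphi_T\sigma(m)\big)=0,\qquad \varphi_{[0,T]}\sigma(m)\subset B,\qquad (m,y_T(m))\in D \tag{6}$$
*have total Brouwer degree $\pm1$. As $T\to\infty$, they satisfy $(m,y_T(m))\to(m_0,v_0)$.*

*Proof.* Choose $D$ so that (5) has no other solution in $D$ and $|\sigma(m)|+|v|<\eta$ on $D$. On the compact set $Q_T=\{(m,v)\in D:\varphi_{[0,T]}\sigma(m)\subset B\}$, consider the homotopy
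$$H_\lambda(m,v)=\Big(y_T-\lambda v,\ \ R\big(m,(\lambda x_T,\ \lambda c_T+(1-\lambda)\sigma_c,\ v)\big)\Big),\qquad0\le\lambda\le1 .$$
At a zero we have $|y_T|\le|v|$, so the trajectory lies in $\frac12B$. By (2), a zero also solves (5) up to an error that tends to $0$ uniformly as $T\to\infty$. So it is close to $(m_0,v_0)$. For large $T$ all zeros therefore lie in the interior of $Q_T$, and $H_0$ and $H_1$ have the same degree.

The equation $H_1=0$ is (6) together with $v=y_T$. The map $H_0$ is that of (5), with $y_T$ in place of $\sigma_y$. Now $y_T(m_0)=0$, and $|\sigma_y|\le|y_T|$ by (2). Hence $(m_0,v_0)$ is the only zero of $H_0$. For the same reason, $\ker dH_0$ there is contained in the kernel of the linearization of (5), which is zero. So the degree is $\pm1$. ∎

### The chain map identity

Let $|p|-|q|=1$, and let $M$ be the 1-manifold of hybrid cascades from $p$ to $q$ with all $\tau_i>0$. By Lemma 4 and (4), $M$ is compactified by finitely many chains with $k+j=1$. Each has one *break point*. This is either the critical point of $h$ between two links, or the common end of two lines with $\tau_i=0$.

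The shooting equations of such a chain are square and nondegenerate, and they have the form (5). Take a box $B$ at the break point, for $\psi$ or $\varphi^\pm$ as appropriate. Let $\sigma(m)$ be a marked point just before the break, and $(0,\sigma_c(m),v)$ a marked point just after it. Here $m$ collects all unknowns except $v$, and $R$ collects all equations except $\sigma_y=0$. Since $R$ is computed by flowing forward, it remains defined when the second marked point is moved off $\{x=0\}$.

Consider the cascades in $M$ near the chain in which the break is replaced by a long passage through $B$. Each of our two marked points lies a fixed time away from a level crossing, from the coupling point, or from an end of a trajectory of $\psi$. So the same points can be marked on these cascades, and the time $T$ between them is a smooth function on this open part of $M$.

These cascades are exactly the solutions $(m,T)$ of (6) with $T$ large. That system is regular, because it is the shooting system of the cascade with one harmless change: $T$ either replaces a time $\tau_i$, or is an extra unknown balanced by an extra, transverse, level condition.

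By Sard's theorem, choose a large regular value $T_0$ of all these functions $T$. The solutions of (6) at $T_0$ are nondegenerate. By Lemma 5, their number is odd for each chain.

Remove the sets $\{T>T_0\}$ from $M$, and add the cascades with one $\tau_i=0$. By the implicit function theorem, each added cascade bounds exactly one arc on which that $\tau_i$ becomes positive. The result is a compact 1-manifold, so it has an even number of boundary points.

* A cascade with one $\tau_i=0$ contributes itself and an odd number of points with $T=T_0$. The total is even.
* A chain with two links contributes an odd number of points.

Hence the number of two-link chains is even. Modulo 2, that number is the coefficient of $q$ in $(\Theta\partial^-+\partial^+\Theta)p$. So **$\Theta$ is a chain map**, which completes the proof of part (1). ∎

## 6. Proof of part (2)

### The perturbation space

In this section, *orbit* refers to the full gauge group on connections and to left translations on loops.

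Let $u_0$ be a smooth connection or loop. Every $u$ that is $L^2$-close to its orbit is equivalent to some $u_0+\alpha$, with $\alpha$ small and $L^2$-orthogonal to the orbit. This $\alpha$ is unique up to the stabilizer of $u_0$. For connections this is the slice theorem [MW, Theorem 1.7]. For loops it is the tubular neighbourhood theorem, after embedding $G$ isometrically and equivariantly in a Euclidean space [M].

A *bump* at $u_0$ is an invariant function
$$\beta(u)=\rho\big(\|\alpha\|_{L^2}^2/\varepsilon^2\big)\,\big(\kappa+\langle w,\alpha\rangle_{L^2}\big).$$
Here $\rho\ge0$ is a fixed cutoff function equal to $1$ near $0$, and $\kappa\in\mathbb R$. The smooth tangent vector $w$ is orthogonal to the orbit and fixed by the stabilizer. The support must lie in the slice neighbourhood and miss $C$.

For each set $O$ in a countable base of the $L^2$ topology on orbits, list countably many bumps supported in $O$. Choose them so that their gradients are dense, for uniform convergence on compact sets, among the gradients of all bumps supported in $O$.

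Let $Y$ be the separable Banach space of weighted $\ell^1$ sums of the listed bumps. As usual, take the weights so large that the series converge with all derivatives and $|V^\pm|\le\|V\|$. We also require
$$\|\nabla V^-\|_{L^2}\le\|V\|\,\|\nabla YM\|_{L^2},\qquad \|\nabla V^+\|_{L^2}\le\|V\|\,\|\nabla E\|_{L^2}$$
up to levels slightly above $a$ and $2a$. This is possible by the Palais–Smale condition, since each bump vanishes near $C$. A small $V$ then adds a smooth lower-order term to each equation, vanishes to infinite order on $C$, and creates no new critical points. So §3 applies.

### Moving a trajectory

A bump supported close to one point between the marked points of a line misses the rest of the cascade. It leaves the marked points on their stable and unstable manifolds. Its only effect on that line's shooting equations is therefore to vary the late point reached from the given early point.

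**Lemma 6.** *Let $u:[0,S]\to X^\pm$ be a nonconstant trajectory. Let $\zeta$ be a covector at $u(S)$ that annihilates $\dot u(S)$ and the orbit directions. Suppose it also annihilates the first variation of $u(S)$, with $u(0)$ fixed, caused by each listed bump supported sufficiently close to an interior point of $u$. Then $\zeta(w(S))=0$ for every continuous field $w(s)$ of smooth vectors along $u$ that are fixed by the stabilizers.*

*Proof.* Put $\zeta_s=\zeta\circ D\varphi_{S-s}(u(s))$. It annihilates $\dot u(s)$ and the orbit directions, since the flow preserves both. Fix $s_1\in(0,S)$. By Duhamel's formula and density, every bump $\beta$ supported close to $u(s_1)$ satisfies
$$\int_0^S\zeta_s\big(\nabla\beta(u(s))\big)\,ds=0 .$$

Take a bump at $u(s_1)$ with $\kappa=0$ and $w\perp\dot u(s_1)$, and let $\varepsilon\to0$. Since $f$ decreases strictly, $u$ meets the orbit of $u(s_1)$ only at $s_1$. So it meets the support only for $|s-s_1|=O(\varepsilon)$. There we have
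$$\alpha=(s-s_1)\dot u(s_1)+O(\varepsilon^2),\qquad \langle w,\alpha\rangle=O(\varepsilon^2),\qquad \nabla\beta=\rho\big(\|\alpha\|^2/\varepsilon^2\big)\,w+O(\varepsilon).$$
Dividing the integral by $\varepsilon$ and passing to the limit gives $\zeta_{s_1}(w)=0$.

Every smooth vector fixed by the stabilizer is a sum of such a $w$, a multiple of $\dot u(s_1)$, and an orbit direction. So $\zeta_{s_1}(w(s_1))=0$. Now let $s_1\to S$. ∎

We use the parametric transversality theorem [AR, Theorem 19.1] in the following form. If $0$ is a regular value of a smooth map $F$ from an open subset of $Y\times\mathbb R^n$ to $\mathbb R^k$, then $0$ is a regular value of $F(V,\cdot)$ for a residual set of $V$. In each step below, countably many local systems suffice.

**Step 1.** *For generic $V$, every nonconstant hybrid line has a nonconstant heat half.*

Suppose $u^-$ is nonconstant, $A=u^-(0)$, and $\Phi(A)\in C$. For a real 1-form $\omega$, the field $\omega\,{*F_{u^-(s)}}$ is fixed by the stabilizers. Apply Lemma 6 and the Hahn–Banach theorem. The variations of $A$ caused by $V^-$, together with a finite-dimensional space, span a subspace whose closure contains every $\omega\,{*F_A}$.

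In the gauge of Lemma 1, the direction $\omega\,{*F_A}$ changes the parallel transport $g(t)$ by
$$-g(t)\int_0^\pi\omega(\partial_r)\,\phi(r,t)\,dr .$$
Since $F_A\not\equiv0$, forms $\omega$ supported in disjoint thin sectors give infinitely many independent variations. So the derivative of $\Phi(A)$ with respect to $V$ has infinite rank.

The manifold $C$ is finite-dimensional, and $u^-$ depends on finitely many shooting parameters $(c,y)$. Among the local equations for $\Phi(A)\in C$ we can therefore select more equations than there are parameters, with independent $V$-derivatives. For generic $V$ they have no solution.

**Step 2.** *Let $V$ be as in Step 1, with regular Yang–Mills cascades. Then the shooting system of every heat or hybrid cascade has surjective differential once $V$ is included among the unknowns.*

We go through the lines in order. For each line we find variations that map onto its equations and leave the earlier equations unchanged.

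* The Yang–Mills lines, continued by a trajectory of $\psi$, form a Yang–Mills cascade. Their equations are therefore independent.
* For a constant hybrid line, vary its own unknown $y$ and use Lemma 3(i).
* For the level condition of a heat line, move the early point along the flow.
* For a heat line or a nonconstant heat half, bumps move the coordinates $(c,y)$ of the late point arbitrarily. Indeed, a linear combination of $dc$ and $dy$ annihilates $\dot u$ there. If it also annihilates all bump variations, it is zero by Lemma 6, because stabilizers of loops are trivial.

If the last line is a heat line or has a nonconstant heat half, the last item also takes care of the final condition $c\in W^s_h(q)$. Otherwise the last line is a constant hybrid line. Deleting it leaves either a Yang–Mills cascade from $p$ to $q$ or a point of $W^u_h(p)\cap W^s_h(q)$. The final condition is then transverse by hypothesis. This proves Step 2.

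Now apply parametric transversality to each shooting system, on the open set where its full differential is onto. Intersecting the resulting residual sets with that of Step 1 proves part (2). ∎

**Remark.** Lemma 4 holds, with the same proof, for a convergent sequence of perturbations. With the implicit function theorem, this shows that near a regular $V$ the cascades counted by $\partial^\pm$ and $\Theta$ stay regular and their numbers do not change. So $\Theta$ is a chain isomorphism on an open set containing all small regular $V$. Finite sums of bumps, which vanish on a neighbourhood of $C$, are dense in that open set.
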